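# The Excess Number of Clusters on a Torus at the 2-D Percolation Point: Closed Form and Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean number of critical percolation clusters on a torus of $N$ sites and arbitrary shape $\tau$ is $n_cN+b(\tau)+o(1)$, where $b$ is the function predicted by Kleban and Ziff. This holds for bond percolation on the square lattice and for site percolation on the triangular lattice. We split $b$ into wrapping and non-wrapping parts and obtain the latter in closed form, in terms of theta constants. The proof combines convergence to CLE$_6$ with an exact identity for the six-vertex transfer matrix and a uniqueness property of modular forms of weight one.

---

Two-dimensional percolation at threshold has long been a testing ground for conformal field theory and the Coulomb gas. Since conformal invariance was established [1,2], many predictions of these methods have become theorems (see [3] and references therein). Most of them concern long-range connections. The number of clusters $N_C$ is different. It is dominated by microscopic clusters, and its universal part is a finite-size correction to the bulk term, which has $n_c$ clusters per site.

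In this Letter we determine that correction rigorously on every flat torus. Take critical bond percolation on the square lattice, or critical site percolation on the triangular lattice, modulo a group of lattice translations $\Lambda=\omega_1\mathbb Z+\omega_2\mathbb Z$. Let the number of sites $N$ grow with $\omega_2/\omega_1\to\tau$, and put $r=\operatorname{Im}\tau>0$, $q=e^{2\pi i\tau}$. We prove that

$$\langle N_C\rangle=n_cN+b_0(\tau)+b_w(\tau)+o(1).\tag{1}$$

The first two terms count the clusters that contain no non-contractible cycle, and $b_w$ counts the wrapping clusters. Explicitly,

$$b_0=\frac{r}{8\sqrt3}\Big(|\theta_2\theta_3|^2+|\theta_3\theta_4|^2+|\theta_4\theta_2|^2\Big),\tag{2}$$

$$b_w=\frac12\sum_{\lambda\in\Lambda}Z_\lambda\big[(-1)^{d}+d\,\chi(d)\big],\qquad Z_\lambda=\frac{\sqrt g}{\sqrt r\,|\eta(\tau)|^2}\,e^{-\pi g|\lambda|^2/\mathrm{Area}},\quad g=\frac23.\tag{3}$$

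Here $\eta$ is Dedekind's function, $\theta_2=\sum_n q^{(n+1/2)^2/2}$ and $\theta_{3,4}=\sum_n(\pm1)^nq^{n^2/2}$. The integer $d$ is the greatest common divisor of the coordinates of $\lambda$, with $d=0$ for $\lambda=0$, and $\chi(d)=0,1,-1$ for $d\equiv0,1,2 \pmod 3$.

Ziff, Finch and Adamchik [4] found numerically that the excess $b=b_0+b_w$ is universal. Kleban and Ziff [5] predicted it as a $q$-series, by differentiating the conjectured Potts partition function of [6] at $Q=1$; see also [7,8]. Povolotsky [9] later obtained exact cluster densities on infinite cylinders. Pinson [10] predicted the law of the wrapping clusters, and the torus partition functions at $Q=1$ were derived from the Bethe ansatz under analyticity assumptions in [11]. To our knowledge $b$ has not been proved for any finite aspect ratio, and the closed form (2) is new. The difficulty is that convergence of a partition function gives no control of its derivative in $Q$.

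Our argument has three steps. We first derive Pinson's law, of which we know no published proof, by a fixed-point calculation modelled on [12]. This also yields the transfer matrix spectrum at $Q=1$. We then differentiate the quantum group complex of Pasquier and Saleur [13]. This replaces the derivative in $Q$ by derivatives in a twist angle, which can be bounded, and shows which powers of $q$ occur in $b_0$. Finally, as in the work of Kleban and Zagier on crossing probabilities [14], these powers and modular invariance determine the function.

We use the following known facts about the interface loops, which separate open from closed (or primal from dual) clusters.

(i) In both models the loops converge in law, with multiplicities, to the nested conformal loop ensemble CLE$_6$. For the triangular lattice this is [1,2]. For the square lattice it is the percolation case of the main theorem of the recent preprint [15]. Our result for either lattice depends on [15], because the second step is done on the square lattice.

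(ii) The limit is conformally covariant, and its loops and crossing events determine each other [16]. Its restriction to a union of adjacent smooth cells is a function of its independent restrictions to the cells [17]. Cutting into small cells then shows that a flat torus or cylinder carries a scaling limit. This limit is the same for both models and is conformally covariant, in particular under the exponential map.

(iii) Consider the successive loops around $0$ in the unit disc $\mathbb D$. The decrements $\xi$ of their log conformal radii are independent, with [18]

$$\langle e^{-s\xi}\rangle=\frac{v}{1+v^2},\qquad v=\exp\Big(-\frac\pi3\sqrt{12s-1}\Big).\tag{4}$$

(iv) The number of interface strands crossing an annulus of fixed shape has Gaussian tails, uniformly in its size [19]. The six-arm exponent exceeds 2, and the half-plane three-arm exponent exceeds 1 [20].

Let $L=|\omega_1|$. Cover the torus by a fixed number of small discs, and let $K$ be the total number of strands crossing the annuli around them. By (iv), $\langle C^K\rangle$ is bounded for every $C$. Throughout, constants may depend on $\tau$ but not on $L$.

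Suppose there are $\ell$ contractible loops and $k$ winding loops. Then $k$ is even, and the winding loops share a primitive homology class $\pm\omega\in\Lambda$, with $k|\omega|\le CKL$. The contractible loops are exactly the outer boundaries of the non-wrapping clusters of both colours. There are $k$ wrapping clusters if $k>0$, and one if $k=0$. By colour symmetry,

$$\langle N_C\rangle=\tfrac12\langle\ell\rangle+\tfrac12\big[\langle k\rangle+P(k=0)\big].\tag{5}$$

In the plane there are $2n_c$ loops per site. For small $\epsilon$, a loop of diameter at most $\epsilon L$ has the same probability on the torus as in the plane. Hence only larger loops contribute to $\langle\ell\rangle-2n_cN$. Their number on the torus is uniformly integrable, and the planar density of loops larger than $R$ is $O(R^{-2})$, both by (iv). So (i) and (ii) show that

$$\beta(\tau)=\lim\big(\langle\ell\rangle-2n_cN\big)\tag{6}$$

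exists. It is the same for both models and is invariant under $SL_2(\mathbb Z)$. The law of $(k,\omega)$ likewise has a universal limit. These limits hold along all sequences of tori, so they are continuous in $\tau$. From now on we work on the square lattice.

We begin with the winding loops. Fix a primitive $\omega$ and map the cylinder $\mathbb C/\omega\mathbb Z$ exponentially onto the punctured plane. The other period becomes multiplication by a number $p$, with $|p|=e^{-t}$ and $t=2\pi\,\mathrm{Area}/|\omega|^2$. Call a loop around $0$ *positive* if its open side faces $0$, and let $\mu$ be the limiting intensity measure of such loops. Let $\mu_j$ be $\mu^{\otimes j}$ restricted to tuples $\Gamma$ of disjoint loops, listed from the outside in.

Let $f_\Gamma$ map $\mathbb D$ conformally onto the component of $0$ in $\mathbb C\setminus\Gamma$, with $f_\Gamma(0)=0$ and $\arg f_\Gamma'(0)$ uniformly random. By (ii), a univalent $G$ with $G(0)=0$ carries $\mu_j$ in $\mathbb D$ to $\mu_j$ in $G(\mathbb D)$. Invariance under scaling and rotation gives $\mu_j=|w|^{-2}d^2w\otimes\nu_j$, where $w=f'_\Gamma(0)$ and $\nu_j$ lives on tuples with $f'_\Gamma(0)=1$.

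Let $k_\omega$ be the number of positive loops of class $\omega$ on the torus. It equals $k/2$ if the winding class is $\pm\omega$, and $0$ otherwise. Then

$$\Big\langle\binom{k_\omega}{j}\Big\rangle\to\frac{2\pi t}{j}R_j(p),\qquad R_j(p)=\nu_j\{\Gamma:\ p\Gamma\subset f_\Gamma(\mathbb D)\}.\tag{7}$$

To see this, lift $j$ such loops to the cylinder. If all distinct lifts are more than $\epsilon L$ apart, their joint probability is the product of their probabilities on the cylinder. If two lifts come closer, the negative loop between them produces six arms, so this case is negligible as $\epsilon\to0$. The factor $2\pi t$ is the measure of $\{|p|<|w|\le1\}$, and $j$ counts the choices of a first loop.

We evaluate $R_j$ by showing that, for continuous $\Xi\ge0$ with compact support in $0<|w|<1$,

$$\int\Xi(w)R_j(w)\frac{d^2w}{|w|^2}=\int_{\Gamma\subset\mathbb D}\frac{\Xi(f_\Gamma'(0))}{\prod_{i\ge1}|1-f'_\Gamma(0)^i|^2}\,d\mu_j.\tag{8}$$

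Let $\mathcal S$ be the compact space of univalent functions on $\mathbb D$ with $G(0)=0$ and $G'(0)=1$. Write $[f]\in\mathbb C^{n-1}$ for the Taylor coefficients of $f/f'(0)$ of orders $2,\dots,n$. For each $a$ in $\mathcal V=\{[G]:G\in\mathcal S\}$ choose, measurably, $G_a\in\mathcal S$ with $[G_a]=a$. If $G$ is bounded, then $[G]$ is interior to $\mathcal V$, since $P\circ G$ is univalent for all polynomials $P$ of degree $n$ near the identity.

Put $\psi(G,\Gamma)=\psi_0(\max|G^{-1}(\Gamma)|)$, where $\psi_0\ge0$ is continuous and vanishes near $1$, and put $\psi=0$ if $\Gamma\not\subset G(\mathbb D)$. This is continuous in $G$. Let $\delta_\epsilon$ be the normalized indicator of the $\epsilon$-ball. Covariance under $G_a$ gives

$$\int\psi(G_a,\Gamma)\,\Xi(f_\Gamma'(0))\,\delta_\epsilon([f_\Gamma]-a)\,d\mu_j=\int\psi(\mathrm{id},\Gamma)\,\Xi(f_\Gamma'(0))\,\delta_\epsilon([G_a\circ f_\Gamma]-a)\,d\mu_j.$$

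Integrate over $a\in\mathcal V$, let $\epsilon\to0$, and then let $n\to\infty$. On the left, $a$ tends to the interior point $[f_\Gamma]$. By compactness of $\mathcal S$, $G_a$ may therefore be replaced in the limit by $f_\Gamma/f'_\Gamma(0)$.

On the right, the map $a\mapsto[G_a\circ f_\Gamma]-a$ is affine and triangular. Its diagonal entries are $w^i-1$ for $1\le i<n$, where $w=f'_\Gamma(0)$. Its zero is $[\sigma]$, where $\sigma\in\mathcal S$ is the Koenigs function solving $\sigma\circ f_\Gamma=w\sigma$. This function is bounded, since $f_\Gamma(\mathbb D)$ is relatively compact in $\mathbb D$, so the zero is interior to $\mathcal V$. The integral over $a$ is thus bounded by $\prod_{i<n}|1-w^i|^{-2}$ and tends to it.

On both sides Koebe's estimates confine $\Gamma$ to a fixed compact annulus, where $\mu_j$ is finite. Dominated convergence applies, and letting $\psi_0\uparrow1$ proves (8).

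By (iv), the positive loops inside $\mathbb D$ are the even-numbered nested loops for an open boundary. By (4) and covariance, $-\ln|f'_\Gamma(0)|$ then has a density $\rho_j$ under $\mu_j$ in $\mathbb D$, with Laplace transform $\hat\rho_j=[v^2/(1+v^2+v^4)]^j$. So for almost every $p$, the limit in (7) equals $t\rho_j(t)/\big(j\prod_i|1-p^i|^2\big)$. With $y=4\cos^2\phi$,

$$\sum_{j\ge1}\frac{(y-1)^j}{j}\hat\rho_j=-\ln\frac{1-2v^2\cos2\phi+v^4}{1+v^2+v^4}=\sum_{d\ge1}\frac2d\Big(\cos2d\phi-\cos\frac{2\pi d}3\Big)v^{2d}.$$

Now $v^{2d}$ is the Laplace transform of $2d\sqrt{\pi/3}\;t^{-3/2}e^{t/12-4\pi^2d^2/3t}$. Since $\sqrt r\,|\eta|^2$ is modular invariant, we obtain

$$\langle y^{k_\omega}\rangle-1\to\sum_{d\ne0}Z_{d\omega}\Big(\cos2d\phi-\cos\frac{2\pi d}3\Big).\tag{9}$$

By continuity this holds for every $\tau$. The bound on $K$ lets us sum over $\pm\omega$, with $\phi$ depending on $\omega$. We also use the identity $\sum_\lambda Z_\lambda\cos(2\pi d/3)=1$, which is Euler's pentagonal theorem after Poisson summation [6,10]. For any homomorphism $\Theta:\Lambda\to\mathbb R$, the result is

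$$\big\langle(2\cos\Theta(\omega))^k\big\rangle\to\sum_\lambda Z_\lambda e^{2i\Theta(\lambda)},\qquad\big\langle(2\cos\phi)^k\big\rangle\to\sum_\lambda Z_\lambda\cos2d\phi.\tag{10}$$

The value of the second formula at $\phi=\pi/2$ gives $P(k=0)$, and its derivative at $\phi=\pi/3$ gives $\langle k\rangle$. With (5) this proves (3). It remains to show that $\beta=2b_0$.

For this we use the medial lattice $\mathbb Z^2$, where each vertex independently takes one of two non-crossing pairings. Since the limit (6) exists, we may take $\omega_1=L$ and $\omega_2=S+iM$, with $L,M,S$ even. Let $A,B,D$ be the usual entries of the six-vertex monodromy matrix on $L$ sites, with weights $\sin(u+\gamma)$, $\sin u$, $\sin\gamma$.

At $u=(\pi-\gamma)/2$, normalize the weights to $1,1,2\sin(\gamma/2)$ and put $T(\phi)=e^{i\phi}A+e^{-i\phi}D$. This matrix is Hermitian, because $D$ is then the transpose of the real matrix $A$. At $u=0$ the same combination is a multiple of the twisted translation $U(\phi)$, which is unitary, independent of $\gamma$, and commutes with $T(\phi)$.

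Let $V_m$ be the space of rows with $N_\uparrow-N_\downarrow=2m$. Orienting the loops as in [21] gives

$$\operatorname{Tr}_{V_m}T(\phi)^MU(\phi)^S=\sum_{\text{pairings}}(-2\cos\gamma)^{\ell}\sum_{\text{orientations}}e^{2i\phi m'}.\tag{11}$$

The inner sum runs over orientations of the winding loops with total class $2\lambda=2(m'\omega_1+m\omega_2)$, where $m'$ is arbitrary. Percolation is the case $\gamma=\gamma_0=2\pi/3$. There (10) and Poisson summation over $m'$ give

$$2^{-LM}\operatorname{Tr}_{V_m}T^MU^S\to\frac1{|\eta|^2}\sum_{e\in\phi/\pi+\mathbb Z}q^{(3e-2m)^2/24}\,\bar q^{(3e+2m)^2/24}.\tag{12}$$

(The opposite orientation convention exchanges $q$ and $\bar q$, which affects nothing below.) Since $|m|,|m'|\le CK$, the convergence extends to derivatives in $\phi$ and is uniformly summable over $m$.

We keep two families of sectors, each with a sign $\epsilon_m$ and a twist $\phi_m$:

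$$(\epsilon_m,\phi_m)=\begin{cases}(+1,\,-2\pi/3)&m\equiv0\pmod3,\\(-1,\ 0)&m\equiv1\pmod3.\end{cases}$$

After symmetrizing under $\lambda\to-\lambda$, their signed sum gives $\lambda$ the weight $1$ if $\lambda\in3\Lambda$ and $-\frac12$ otherwise. This weight is $\cos(2\pi d/3)$, and its sum over orientations is $(2\cos\frac\pi3)^k=1$. So for every $\gamma$,

$$\sum_m\epsilon_m\operatorname{Tr}_{V_m}T(\phi_m)^MU(\phi_m)^S=\sum_{\text{pairings}}(-2\cos\gamma)^\ell.\tag{13}$$

The derivative of the right side at $\gamma_0$ is $\sqrt3\,2^{LM}\langle\ell\rangle$.

At $\gamma_0$, diagonalize $T$ and $U$ together in these sectors, with eigenvalues $t_j$ and $u_j$. Levels with $t_j=0$ play no role. Write $|t_j|=2^Le^{-2\pi x_j/L}$ and $u_j^2=e^{4\pi is_j/L}$, with $|s_j|\le L/4$. The left side of (12) is then $\sum_je^{-2\pi rx_j+2\pi is_j\operatorname{Re}\tau}$, the Fourier–Laplace transform of a positive measure.

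By the continuity theorem, the points $(x_j,s_j)$ converge with multiplicities to the points $(h+\bar h,h-\bar h)$ given by the terms $q^h\bar q^{\bar h}$ on the right side. In our sectors $3e\pm2m$ is an integer prime to 3. Hence

$$h,\bar h\in\mathcal H=\{0,\tfrac18,\tfrac58\}+\mathbb Z_{\ge0}.\tag{14}$$

We next show that all levels but one in (13) cancel in pairs. Put $z=e^{i\gamma}$ and

$$F=\sum_{j=1}^Lz^{N_\uparrow(<j)}\,\sigma_j^-\,z^{N_\downarrow(>j)},$$

where the exponents count arrows on either side of site $j$. This is the leading coefficient of $B(u')$ as $e^{iu'}\to\infty$. In that limit the exchange relations of the algebraic Bethe ansatz [22] become $BF=FB$ and the case $n=1$ of

$$AF^n=z^nF^nA-e^{iu}\frac{\sin n\gamma}{\sin\gamma}BF^{n-1}z^{N_\uparrow},\qquad DF^n=z^{-n}F^nD+e^{iu}\frac{\sin n\gamma}{\sin\gamma}BF^{n-1}z^{N_\downarrow}.$$

General $n$ follows by iteration. On $V_m$ the $B$ terms cancel from $(e^{i\phi}A+e^{-i\phi}D)F^n$ when $\phi=-m\gamma$. Thus, with $\tilde m=m-n$,

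$$T(-m\gamma)\,F^n=F^n\,T(-\tilde m\gamma)\quad\text{on }V_m,\tag{15}$$

and likewise for $U$. It is essential that (15) holds for every $\gamma$. At $\gamma_0$ it says that the maps

$$\cdots\to V_3\xrightarrow{F^2}V_1\xrightarrow{F}V_0\xrightarrow{F^2}V_{-2}\xrightarrow{F}V_{-3}\to\cdots\tag{16}$$

intertwine $T$ and $U$ with exactly the twists $\phi_m$.

The sequence (16) is exact except for a single state in $V_0$ [13]. Indeed, the terms of $F$ square to zero and commute up to $z^{\pm2}$, so $F^3=0$ at $\gamma_0$. Decompose the rows into strings $w,Fw,\dots$ and add one site at a time. A string of length 3 gives two of length 3, and a string of length 1 gives one of length 2. A string of length 2 gives lengths 3 and 1, because $z+z^{-1}\neq0$. For even $L$, therefore, all strings have length 3 except one singlet at $m=0$. Each string of length 3 meets (16) in two consecutive states, one mapped onto the other.

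So $V_m$ is the orthogonal sum of three invariant parts: the image of the incoming map, the orthogonal complement of the kernel of the outgoing map, and, for $m=0$, the singlet. Choose an orthonormal eigenbasis $\{w_j\}$ adapted to this splitting. Paired levels cancel in (13), so the singlet has $x=s=0$.

Now differentiate (15) at $\gamma_0$. Let $E$ be a joint eigenspace within the complement of the kernel in $V_m$, and let $E'=F^nE\subset V_{\tilde m}$. Denote their orthogonal projections by $\Pi$ and $\Pi'$. Multiply the differentiated relation by $\Pi'$ on the left and by $\Pi$ on the right. The terms containing $\partial_\gamma F^n$ cancel, since $T$ has the same eigenvalue on $E$ and $E'$. Also $\Pi'F^n=F^n\Pi$, and $F^n:E\to E'$ is invertible. Hence

$$\operatorname{Tr}\Pi\,(\partial_\gamma T-\tilde m\,\partial_\phi T)=\operatorname{Tr}\Pi'\,(\partial_\gamma T-m\,\partial_\phi T).\tag{17}$$

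The two sectors enter (13) with opposite signs. So in the derivative of (13), $\partial_\gamma T$ is eliminated from every level except the singlet. This gives the exact finite-size formula

$$\frac{\langle\ell\rangle-2n_cN}{r}=a_*+\sum_ja_j\,e^{-2\pi rx_j+2\pi is_j\operatorname{Re}\tau},\qquad a_j=\frac{\epsilon_m\,m_j\,L\,\langle w_j,\partial_\phi T\,w_j\rangle}{\sqrt3\;t_j}.\tag{18}$$

Here $\tau=(S+iM)/L$, the sum runs over the paired levels, and $m_j$ labels the sector containing the partner of $w_j\in V_m$. The constant $a_*$ contains the singlet and the bulk subtraction. All coefficients depend on $L$ only.

To pass to the limit we need the uniform bound

$$\sum_m(|m|+2)\sum_{w_j\in V_m}\frac{L\,|\langle w_j,\partial_\phi T\,w_j\rangle|}{|t_j|}\,e^{-2\pi rx_j}\le C(r).\tag{19}$$

By the ice rule, a diagonal unitary conjugation spreads the twist evenly along the row. Call the resulting matrix $\tilde T$. The conjugation adds a commutator to $\partial_\phi T^M$, which does not change its diagonal elements in the eigenbasis. The inner sum in (19) is therefore at most

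$$r^{-1}2^{-LM}\|\partial_\phi\tilde T^M\|_1\le2r^{-1}2^{-LM}\|\partial_\phi\tilde T^{M/2}\|_2\,\|\tilde T^{M/2}\|_2,$$

with trace and Hilbert–Schmidt norms taken on $V_m$.

The entries of $\tilde T^{M/2}$ are sums of $We^{i\phi Y}$. Here $W>0$ is the six-vertex weight of a strip of $M/2$ rows, and $Y$ is the sum of its horizontal arrows divided by $L$. Apply the Cauchy–Schwarz inequality to each entry and then to the sum over $m$, and use the symmetry of $T(0)$. It then suffices to bound $2^{-LM}\sum W(|m|+2)^2$ and $2^{-LM}\sum WY^2$, summed over all configurations of the untwisted $L\times M$ torus. The first is at most $\langle2^k(CK+2)^2\rangle$.

For the second, write $Y=\sum_\alpha\pm y_\alpha$ as a sum over oriented loops $\alpha$. The two orientations of a contractible loop have weights $e^{\pm i\pi/3}$, so its sign has mean $i\sqrt3$. The sign of a winding loop has mean zero. Thus

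$$2^{-LM}\sum WY^2=\Big\langle2^k\Big[-3\Big(\sum_{\rm contr}y_\alpha\Big)^2+4\sum_{\rm contr}y_\alpha^2+\sum_{\rm wind}y_\alpha^2\Big]\Big\rangle\le4\Big\langle2^k\sum_\alpha y_\alpha^2\Big\rangle.$$

The number $y_\alpha$ is the average, over columns, of the signed number of times $\alpha$ crosses that column of the strip. For a winding loop $|y_\alpha|\le CK$. For a contractible loop, $y_\alpha$ is the difference between the fractions of the two edges of the strip that it encloses. It vanishes unless $\alpha$ meets one of these edges, and $|y_\alpha|\le C\min(1,\operatorname{diam}\alpha/L)$.

There are at most $K$ macroscopic loops. By (iv), the number of loops of diameter about $2^{-i}L$ that meet the edges has root mean square $O(2^i)$. Each contributes $O(4^{-i})$, so the sum over $i$ converges. This proves (19).

Since $|m_j|\le|m|+2$, (19) bounds the sum in (18) absolutely. Using it at $r/2$ shows that the high levels are uniformly negligible. By (6), $a_*$ is bounded as well. Along a subsequence all coefficients converge, and we conclude that

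$$\beta(\tau)=r\sum_{h,\bar h\in\mathcal H}a_{h\bar h}\,q^h\bar q^{\bar h},\tag{20}$$

with absolute convergence for every $\tau$.

One coefficient can be read off directly. By (12), exactly two levels tend to $h=\bar h=\frac18$. One lies in $V_1$, with $e=0$, and the other in $V_0$, with $e=-\frac23$. They must be partners, so the first has $m_j=0$ and the second has $m_j=1$.

Differentiate (12) in $\phi$ for $m=0$, and use (19) to compare coefficients. For the level in $V_0$ this gives $L\langle w_j,\partial_\phi Tw_j\rangle/t_j\to-3e=2$. Therefore

$$a_{1/8,\,1/8}=2/\sqrt3.\tag{21}$$

We now show that *a modular invariant function of the form (20) is a constant multiple of (2).* Define

$$\Phi(\tau,\tau')=\sum a_{h\bar h}\,e^{2\pi i(h\tau-\bar h\bar\tau')}.$$

This is holomorphic in $\tau$ and antiholomorphic in $\tau'$, so it is determined by its diagonal $\beta/r$. It therefore has weight $(1,1)$ when $SL_2(\mathbb Z)$ acts on both variables together. Consequently the span of the functions $\Phi(\cdot,\tau')$ is stable under the weight-one action of $SL_2(\mathbb Z)$, and its elements have exponents in $\mathcal H$. The span of $\theta_2\theta_3$, $\theta_3\theta_4$, $\theta_4\theta_2$ has the same two properties. Let $\mathcal W$ be the sum of these two spaces.

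Consider the generators $\mathsf t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathsf s=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ acting on $\mathcal W$. They satisfy $\mathsf{sts}=\mathsf{tst}$ and $(\mathsf{tst})^2=-1$. By (14), $(\mathsf t-1)(\mathsf t^2-i)=0$, and the same holds for the conjugate element $\mathsf s$.

Such a cubic relation makes the algebra they generate finite-dimensional [23]. Indeed, $\mathsf s\mathsf t\mathsf s^n=\mathsf t^n\mathsf s\mathsf t$ and $\mathsf s\mathsf t^2\mathsf s=-\mathsf t^{-2}$. So the span of the 27 words $\mathsf t^{n_1}\mathsf s^{n_2}\mathsf t^{n_3}$ with $0\le n_i\le2$ is closed under left multiplication by both generators. Any $f\in\mathcal W$, together with the three theta products, thus lies in a stable subspace of some finite dimension $n$.

We bound $n$ by the Wronskian method [24]. Choose a basis of this subspace with distinct leading exponents $h_1<\dots<h_n$. Its Wronskian is nonzero, has weight $n^2$, and vanishes to order $\sum h_j$ at the cusp. Its twelfth power is an ordinary modular form, so the valence formula gives

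$$\sum_{j=1}^nh_j\le\frac{n^2}{12}=\sum_{j=1}^n\frac{2j-1}{12}.$$

The three smallest elements of $\mathcal H$ sum to exactly $9/12$. For $j\ge4$, the $j$th smallest is at least $(8j-13)/24$, which exceeds $(2j-1)/12$. Hence $n\le3$, and $\mathcal W$ is spanned by the theta products.

Since $\beta$ is real, $\Phi$ is a Hermitian form in these three functions. The map $\tau\to\tau+2$ fixes $\theta_3\theta_4$ and multiplies the other two by $i$, so there are no cross terms involving $\theta_3\theta_4$. The modular group permutes the three functions transitively, up to phases. The form is therefore a multiple of the sum of the three squared moduli, as claimed.

The coefficient of $|q|^{1/4}$ in that sum is 8. By (21) the multiple is $1/(4\sqrt3)$, so $\beta=2b_0$. This completes the proof of (1)–(3).

Our result agrees to all orders with the prediction of [5]. That prediction is the derivative at $Q=1$ of

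$$\sum_\lambda Z_\lambda\big[\cos2d\phi+\tfrac12(Q-1)(-1)^d\big],\qquad\sqrt Q=2\cos\phi=-2\cos\pi g.$$

Differentiating the bracket gives $b_w$. Differentiating $Z_\lambda$ through $g$ gives a modular invariant function, which by Poisson summation has the form (20) with leading term $r/(8\sqrt3)$. By the uniqueness just proved, this function is $b_0$.

For $\tau=ir$, through order $q^2$,

$$b_0=\frac r{8\sqrt3}\big(1+8q^{1/4}-8q+48q^{5/4}+24q^2\big)+\dots,$$

$$b_w=\frac r{2\sqrt3}\big(1-2q^{1/4}+2q\big)+q^{5/48}+2q^{53/48}-\tfrac12q^{5/4}-q^{23/16}+q^{77/48}-q^2+\dots.$$

The terms $rq^{1/4}$ and $rq$ cancel in the sum, which is Eq. (7) of [5]. The constant $5\sqrt3/24$ appears as $1/(8\sqrt3)+1/(2\sqrt3)$, and both parts agree with the cylinder densities of [9]. This is an independent check of (21), since neither value was used in the proof. Table I lists some special cases.

In summary, we have proved the Kleban–Ziff formula for the excess number of clusters on a torus of any shape, established its universality across two lattices, and put its non-wrapping part in closed form. The argument gives no rate of convergence. It also does not reach the higher excess cumulants $b_n$ of [5], since the cancellation (17) removes only the first derivative in $\gamma$.

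**References**

[1] S. Smirnov, C. R. Acad. Sci. Paris I **333**, 239 (2001).

[2] F. Camia and C. M. Newman, Commun. Math. Phys. **268**, 1 (2006).

[3] X. Sun, S. Xu and Z. Zhuang, arXiv:2410.04767.

[4] R. M. Ziff, S. R. Finch and V. S. Adamchik, Phys. Rev. Lett. **79**, 3447 (1997).

[5] P. Kleban and R. M. Ziff, arXiv:cond-mat/9709285.

[6] P. di Francesco, H. Saleur and J.-B. Zuber, J. Stat. Phys. **49**, 57 (1987).

[7] R. M. Ziff, C. D. Lorenz and P. Kleban, Physica A **266**, 17 (1999).

[8] S. Mertens, I. Jensen and R. M. Ziff, arXiv:1602.00644.

[9] A. M. Povolotsky, arXiv:2101.12096 and arXiv:2202.08720.

[10] H. T. Pinson, J. Stat. Phys. **75**, 1167 (1994).

[11] A. Morin-Duchesne, A. Klümper and P. A. Pearce, arXiv:1701.08167 and arXiv:2211.12379.

[12] M. F. Atiyah and R. Bott, Ann. Math. **88**, 451 (1968).

[13] V. Pasquier and H. Saleur, Nucl. Phys. B **330**, 523 (1990).

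[14] P. Kleban and D. Zagier, J. Stat. Phys. **113**, 431 (2003).

[15] OpenAI, *Conformal Limits of Critical Square-Lattice Random-Cluster Interfaces*, preprint (5 October 2026), github.com/openai/math.

[16] C. Garban, G. Pete and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013), Sec. 2.3; N. Holden and X. Sun, Acta Math. **230**, 93 (2023).

[17] O. Schramm and S. Smirnov, Ann. Probab. **39**, 1768 (2011).

[18] O. Schramm, S. Sheffield and D. B. Wilson, Commun. Math. Phys. **288**, 43 (2009).

[19] M. Aizenman, Nucl. Phys. B **485**, 551 (1997).

[20] H. Kesten, V. Sidoravicius and Y. Zhang, Electron. J. Probab. **3**, no. 10 (1998); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[21] R. J. Baxter, S. B. Kelland and F. Y. Wu, J. Phys. A **9**, 397 (1976).

[22] V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge, 1993), Ch. VII.

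[23] M. Broué and G. Malle, Astérisque **212**, 119 (1993).

[24] S. D. Mathur, S. Mukhi and A. Sen, Phys. Lett. B **213**, 303 (1988).

**Table I.** Values of (2) and (3), compared with earlier results. The cylinder entries are per unit aspect ratio.

| Shape | $b_0$ | $b_w$ | $b$ | Earlier value |
|---|---|---|---|---|
| Square, $\tau=i$ | 0.1925 | 0.6911 | 0.8836 | 0.883576 (Coulomb gas [5]) |
| Hexagonal, $\tau=e^{i\pi/3}$ | 0.1941 | 0.6842 | 0.8783 | 0.878290 (Coulomb gas [8]) |
| Cylinder, $r\to\infty$ | $1/(8\sqrt3)$ | $1/(2\sqrt3)$ | 0.3608 | 0.3608(1) (simulation [5]) |
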